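\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Rotating waves with vorticity for the 3D capillary drop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth time periodic solutions with vorticity for the 3D free boundary Euler equations with surface tension. Consider any steady axisymmetric drop, of spherical or toroidal type, whose particles turn about the axis with a nowhere vanishing angular velocity. We prove that for every large $m$ two curves of $m$-fold rotating waves bifurcate from it. These waves are neither rigid nor irrotational, and the vorticity need not be small. For slowly rotating drops near the ball every $m\geq2$ is allowed. The result also covers zonal flows of an ocean around a rigid planet. The proof combines a flow map formulation without loss of derivatives with the study of the largest eigenvalue of a positive compact operator.
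\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal liquid held together by surface tension occupies a bounded domain $D_t\subset\R^3$ and moves according to
\begin{equation}\label{euler}
\left\{\begin{array}{ll}
\partial_tu+u\cdot\nabla u+\nabla(p+V)=0,\quad \Div u=0&\text{in }D_t,\\
p=H,\quad u\cdot\nu=\text{normal velocity of }S_t&\text{on }S_t,\\
u\cdot\nu=0&\text{on }\Gamma.
\end{array}\right.
\end{equation}
Here $S_t$ is the free surface, $\nu$ is the outer normal and $H$ is the sum of the principal curvatures. The density and the surface tension are normalized to one. We allow an external potential $V$ and a rigid core with boundary $\Gamma$. The main case is that of a \emph{drop}, meaning $V=0$ and $\Gamma=\emptyset$. For the local Cauchy theory we refer to \cite{CS}.

The system has many axisymmetric steady states. Write $Jx=e_3\times x$, $\mathcal R_\theta=e^{\theta J}$ and $r=|Jx|$. Given a smooth function $W:\R\to\R$, set
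\[
\omega=W(r^2),\qquad u_0=\omega Jx,\qquad \Psi(\rho)=\frac12\int_0^\rho W^2 .
\]
Then $u_0$ is a steady solution in a domain of revolution $D$ with free surface $S$ provided that, for some constant $c_0$,
\begin{equation}\label{equil}
H+V-\Psi(r^2)=c_0\quad\text{on }S.
\end{equation}
For constant $\omega$ these are the rotating drops of Plateau. They include oblate and biconcave shapes \cite{Ray,Cha} as well as tori \cite{Gul}. Azimuthal flows around a core serve as models of ocean currents \cite{CJ}.

We look for \emph{rotating waves} near these states, that is, solutions of the form
\begin{equation}\label{wave}
D_t=\mathcal R_{\Omega t}D_0,\qquad u(t,x)=\mathcal R_{\Omega t}\,u(0,\mathcal R_{-\Omega t}x).
\end{equation}
Their linear theory is classical \cite{Cha,Bus}. In two dimensions, nonlinear waves are known both without vorticity \cite{MW} and with vorticity \cite{LaS,ZZZ}. In three dimensions two classes have been studied. The first consists of lobed figures turning as rigid bodies \cite{BS}. The second consists of the irrotational waves near the ball constructed by Baldi, Julin and La Manna \cite{BJL} and by Baldi, La Manna and La Scala \cite{BLL0}. The natural next case, constant vorticity, is very restrictive. It is not preserved by the evolution, it forces the velocity to be independent of $x_3$, and it leads to rigidity theorems \cite{BLL1,BLL2}. As far as we know, it has remained open whether a three-dimensional drop with vorticity can carry any non-axisymmetric wave \eqref{wave} other than a rigid rotation.

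The same difficulty appears for three-dimensional water waves on a layer. There, existence is known for Beltrami flows \cite{LSW,HTW} and for small vorticity \cite{SVW}; see also the Nash--Moser construction \cite{Tori}. The proof in \cite{SVW} rests on an idea of Lortz \cite{Lor}, by which a reflection symmetry closes the streamlines. Closed lines also occur in recent non-symmetric equilibria without a capillary surface \cite{DEG,GLT,Lan}.

To state our result we introduce the Jacobi operator of \eqref{equil},
\[
\mathcal J=-\Delta_S+q,\qquad q=-|\mathrm{II}|^2+\partial_\nu\big(V-\Psi(r^2)\big),
\]
where $\mathrm{II}$ is the second fundamental form of $S$. We denote by {\bf(H)} the following conditions on a solution of \eqref{equil}.
\begin{itemize}
\item[{\bf(H1)}] \emph{(Geometry)} $D$ is smooth, bounded and connected, $S$ is the outer component of $\partial D$, and $\Gamma=\partial D\setminus S$. The potential $V$ is smooth near $\overline D$. Both $D$ and $V$ are axisymmetric.
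\item[{\bf(H2)}] \emph{(Swirl)} $\omega$ does not vanish on $\overline D$.
\item[{\bf(H3)}] \emph{(Reflection)} $D$ and $V$ are invariant under $x_3\mapsto-x_3$.
\item[{\bf(H4)}] \emph{(Non-degeneracy)} If $\varphi$ is axisymmetric and even in $x_3$, and if $\mathcal J\varphi=0$ and $\int_S\varphi=\int_S\Psi(r^2)\varphi=0$, then $\varphi=0$.
\end{itemize}
For drops the last two conditions turn out to be automatic. The next statement summarizes Theorem \ref{main} and Propositions \ref{drops} and \ref{slow}.

\begin{theo}\label{intro}
Let a steady state satisfy {\bf(H)}. There is $m_0\geq2$ such that, for each $m\geq m_0$, two curves of $m$-fold rotating waves bifurcate from it, one for each sign of $\Omega$. These waves are $C^\infty$ up to the boundary, they are neither axisymmetric nor rigid, and their vorticity tends to $\curl u_0$ with the amplitude. This applies to:
\begin{enumerate}
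\item every drop satisfying {\bf(H1)}--{\bf(H2)}, and in particular every smooth axisymmetric rigidly rotating drop with connected boundary and $\omega\neq0$;
\item slowly rotating drops near the ball, with $m_0=2$;
\item slowly rotating oceans around a spherical planet.
\end{enumerate}
\end{theo}

The result is local in the amplitude, and positive surface tension is essential to the proof.

Let us describe the argument. There is no stream function, so we take as unknown a map $X$ which sends horizontal circles to the streamlines in the frame of the wave. Cauchy's invariants (see \cite{FV}) then reduce the interior equations to the axisymmetry of the pulled back vorticity and volume form. The period of each streamline is tied to its circulation, as it is tied to the Bernoulli function in \cite{Lor,SVW}. This gives an explicit formula for the pressure. No composition of unknown functions occurs, and the equations define a smooth map on a Sobolev space with one extra angular derivative.

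The linearized interior problem is of Poincar\'e type and is hyperbolic at low frequencies. Capillary waves of high symmetry, however, have $|\Omega|$ of order $\sqrt m$, so the problem is elliptic for all their harmonics. In each Fourier mode the kernel equation becomes a fixed point equation for a compact self-adjoint operator depending on $\Omega$. We locate the bifurcation through its largest eigenvalue, using positivity for simplicity and monotonicity in $\Omega$ for uniqueness. This technique was used for quasi-geostrophic patches by Garc\'ia, Hmidi and Mateu \cite{GHM1,GHM2}. Resonances with higher harmonics are excluded by an asymptotically sharp trace inequality.

Section \ref{sec2} derives the equations and Section \ref{sec3} linearizes them. Section \ref{sec4} contains the spectral study. Section \ref{sec5} treats the smoothness of the functional and of its zeros. The main theorem and the examples are in Section \ref{sec6}. Two appendices state the classical results that we use.

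\section{Flow map equations}\label{sec2}

Points of $D$ are denoted by $a$, and $\partial_\theta=Ja\cdot\nabla$ acts on Cartesian components. The generator of rotations is $Lf=\partial_\theta f$ on scalars and $Lw=\partial_\theta w-Jw$ on vector fields. Every function or field splits into \emph{modes}, $f=\sum_{n\in\mathbb Z}f_n$ with $Lf_n=inf_n$. We write $\av f=f_0$ and $\Pi f=f-\av f$. These projections commute with $\nabla$, $\Div$, $\curl$ and with products by axisymmetric fields. We shall often use Cartan's formula
\begin{equation}\label{cartan}
Lw=\curl w\times Ja+\nabla(Ja\cdot w).
\end{equation}

\subsection{Rotating waves with closed streamlines}
Let $v=u-\Omega Jx$. The ansatz \eqref{wave} solves \eqref{euler} if and only if, at $t=0$,
\begin{equation}\label{steady}
\curl u\times v+\nabla\big(p+V+\tfrac12|u|^2-\Omega Jx\cdot u\big)=0,\qquad\Div v=0,
\end{equation}
the field $v$ is tangent to the boundary, and $p=H$ on the free surface.

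We seek $D_0=X(D)$ with $X=\mathrm{Id}+\xi$, and $v\circ X=(\varpi-\Omega)\partial_\theta X$ for an axisymmetric function $\varpi$. Since $\partial_\theta X=JX+L\xi$, the velocity, its pull back and the circulation density are
\[
U=u\circ X=\varpi\,\partial_\theta X-\Omega L\xi,\qquad A=DX^TU,\qquad F=Ja\cdot A=U\cdot\partial_\theta X.
\]
Thus $\av F=\varpi I_1-\Omega I_2$, where $I_1=\av{|\partial_\theta X|^2}$ and $I_2=\av{L\xi\cdot\partial_\theta X}$.

We now choose $\varpi$. By {\bf(H2)}, for $I$ near the range of $r^2$ on $\overline D$ and $t$ small, the equation $W(\varrho)(I-\varrho)=t$ has a smooth solution $\varrho(I,t)$ with $\varrho(I,0)=I$. For constants $(\beta,c)$ near $(1,c_0)$ put
\[
\rho=\varrho(I_1,\Omega I_2/\beta),\qquad\varpi=\beta W(\rho),\qquad Z(\rho)=\tfrac12\rho W(\rho)^2-\Psi(\rho).
\]
Then $\av F=\beta\rho W(\rho)$ and $Z'=\rho WW'$, whence
\begin{equation}\label{circ}
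\av F\nabla\varpi=\beta^2\nabla\big(Z(\rho)\big).
\end{equation}
Let $H_X$ be the mean curvature of $X(S)$ at $X(a)$, and let $d$ be the signed distance to $\Gamma$, with $\nabla d=\nu$ on $\Gamma$. Define
\begin{align}
B&=\tfrac12|U|^2-(\varpi-\Omega)\Pi F-\beta^2Z(\rho)+c,\nonumber\\
\mathcal F(\Omega,\xi,\beta,c)&=\Big(\Pi\curl A,\ \Pi\det DX,\ \big(H_X+V(X)-B\big)\big|_S,\ d(X)\big|_\Gamma\Big).\label{F}
\end{align}

\begin{lem}\label{solves}
Let $\xi$ be small in $C^3(\overline D)$ and $\mathcal F(\Omega,\xi,\beta,c)=0$. Then $u\circ X=U$ and $(p+V)\circ X=B$ define a rotating wave on $X(D)$.
\end{lem}

\begin{proof}
The map $X$ is an embedding with $X(\Gamma)=\Gamma$. The field $v$ is the push forward of $(\varpi-\Omega)Ja$, so it is tangent to the boundary. It is solenoidal because $(\varpi-\Omega)\det DX$ is axisymmetric. The third component of $\mathcal F$ gives $p=H$.

Since $\curl A$ is axisymmetric, averaging \eqref{cartan} yields $\curl A\times Ja=-\nabla\av F$. The identity $DA-DA^T=DX^T(Du-Du^T)DX$ therefore gives
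\[
DX^T(\curl u\times v)\circ X=(\varpi-\Omega)\curl A\times Ja=-(\varpi-\Omega)\nabla\av F.
\]
Moreover $\Omega JX\cdot U=|U|^2-(\varpi-\Omega)F$, so that
\[
B+\tfrac12|U|^2-\Omega JX\cdot U=(\varpi-\Omega)\av F-\beta^2Z(\rho)+c.
\]
The first equation of \eqref{steady} now follows from \eqref{circ}.
\end{proof}

\subsection{Function spaces}
Fix $s=5$, and use rotation invariant Sobolev norms $\|\cdot\|_t$. On $D$, $S$ or $\Gamma$ set
\[
E^t=\{f\in H^t:\ Lf\in H^t\},\qquad\|f\|_{E^t}^2=\sum_n(1+n^2)\|f_n\|_t^2 .
\]
For $m\geq2$, let $\mathbb G_m$ be the group generated by $\mathcal R_{2\pi/m}$ and the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$. Define $\chi(g)=\pm1$ by $gJ=\chi(g)Jg$. A scalar $f$ or a field $\xi$ is called \emph{symmetric} if $f\circ g=f$ or $\xi\circ g=g\xi$ for all $g\in\mathbb G_m$. Only the modes $n\in m\mathbb Z$ are then present.

Let $\mathcal X$ be the space of real symmetric fields in $E^s(D)$ with zero average $\av\cdot$. Let $\mathcal X_{\rm ax}$ be the space of triples $(\zeta,\beta-1,c-c_0)$ with $\zeta\in H^{s-1/2}(\partial D)$ symmetric and axisymmetric. We take
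\begin{equation}\label{gauge}
\xi=\tilde\xi+\mathcal E\zeta,\qquad\tilde\xi\in\mathcal X,
\end{equation}
where $\mathcal E\zeta$ is the componentwise harmonic field equal to $\zeta\nu$ on $\partial D$. This choice of $\av\xi$ fixes the labelling of the streamlines.

The target space $\mathcal Y$ consists of the real quadruples
\[
(G,h,f,f_\Gamma)\in H^{s-1}(D)^3\times E^{s-1}(D)\times E^{s-5/2}(S)\times E^{s-1/2}(\Gamma)
\]
such that $h,f,f_\Gamma$ are symmetric, $\av h=0$, and
\begin{equation}\label{G}
\Div G=0,\qquad\av G=0,\qquad G\circ g=\chi(g)\det(g)\,gG\quad(g\in\mathbb G_m).
\end{equation}
We split $\mathcal Y=\mathcal Y_\circ\oplus\mathcal Y_{\rm ax}$ into its zero average and axisymmetric parts. Proposition \ref{smoothF} shows that $\mathcal F$ is smooth between these spaces.

\section{Linearized operator}\label{sec3}

\subsection{Linearization at the steady state}
Set $\lambda=\omega-\Omega$ and
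\[
M\xi=\lambda L\xi+2\omega J\xi-(Ja\cdot\xi)\nabla\omega,\qquad P[\xi]=-\lambda\,Ja\cdot M\xi,\qquad\eta=\xi\cdot\nu|_{\partial D}.
\]

\begin{pro}\label{lin}
For every $\Omega$ we have $\mathcal F(\Omega,0,1,c_0)=0$. The derivative at this point is the direct sum of $\mathcal L_\Omega:\mathcal X\to\mathcal Y_\circ$ and $\mathcal M:\mathcal X_{\rm ax}\to\mathcal Y_{\rm ax}$, where
\begin{align*}
\mathcal L_\Omega\xi&=\big(\curl M\xi,\ \Div\xi,\ (\mathcal J\eta-P[\xi])|_S,\ \eta|_\Gamma\big),\\
\mathcal M(\zeta,\dot\beta,\dot c)&=\big(0,\ 0,\ \mathcal J\zeta-2\dot\beta\,\Psi(r^2)-\dot c,\ \zeta|_\Gamma\big).
\end{align*}
The operator $\mathcal M$ is onto.
\end{pro}

\begin{proof}
The first variation of $H_X$ is $-\Delta_S\eta-|\mathrm{II}|^2\eta+\xi\cdot\nabla_SH$. By \eqref{equil}, that of $H_X+V(X)-\Psi(|JX|^2)$ is therefore $\mathcal J\eta$.

If $\xi$ is axisymmetric, then $\rho=|JX|^2$, $U=\varpi JX$ and $B=\beta^2\Psi(|JX|^2)+c$, and the first two components of $\mathcal F$ vanish. This gives the trivial zeros and the formula for $\mathcal M$. On even axisymmetric functions, the range of $\mathcal J$ is the orthogonal complement of its finite dimensional kernel. Hence {\bf(H4)} says exactly that $\mathcal M$ is onto.

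Now take a variation $\xi\in\mathcal X$. Then $\delta I_1=\delta I_2=0$, so $\delta\rho=0$ and $\delta U=\omega J\xi+\lambda L\xi$. Since $Du_0^T\xi=-\omega J\xi+(Ja\cdot\xi)\nabla\omega$, we get
\[
\delta A=\delta U+D\xi^Tu_0=M\xi+\nabla(u_0\cdot\xi).
\]
Using $Ja\cdot\nabla\omega=0$, we also find
\[
\delta F=Ja\cdot M\xi+\omega Ja\cdot L\xi,\qquad\delta\big(\tfrac12|U|^2\big)=\xi\cdot\nabla\big(\Psi(r^2)\big)+\lambda\omega Ja\cdot L\xi .
\]
Hence $\delta B=\xi\cdot\nabla(\Psi(r^2))+P[\xi]$, and the formula for $\mathcal L_\Omega$ follows.
\end{proof}

\subsection{Representation with the pressure}
Let $Q=r\,\partial_r(\omega^2)\,e_r\otimes e_r$ and
\[
\mathcal A_\Omega=-\lambda^2L^2-2\lambda\omega JL-Q.
\]
This operator is symmetric in $L^2(D)$, because $J$ and $L$ are skew and commute with each other and with $\omega$. By \eqref{cartan},
\[
\nabla P[\xi]=-\lambda LM\xi-(Ja\cdot M\xi)\nabla\omega+\lambda\curl M\xi\times Ja .
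\]
When $M$ is expanded in the first two terms, the multiples of $(Ja\cdot L\xi)\nabla\omega$ cancel. What remains is
\begin{equation}\label{press}
\nabla P[\xi]=\mathcal A_\Omega\xi+\lambda\curl M\xi\times Ja.
\end{equation}
On mode $n$, the operators $M$ and $\mathcal A_\Omega$ are multiplications by the matrices
\[
M_n=in\lambda+2\omega J-\nabla\omega\otimes Ja,\qquad\mathcal A_n=n^2\lambda^2-2n\lambda\omega\,iJ-Q,
\]
and $\mathcal A_n$ is Hermitian. From now on we assume
\[
|\Omega|\geq50K,\qquad K=\max_{\overline D}\big(2|\omega|+r|\nabla\omega|\big).
\]
Since $|\omega|\leq K/2$ and $|Q|\leq K^2/4$, we have for all $n\neq0$
\begin{equation}\label{ell}
\Big|\frac{M_n}{-in\Omega}-\mathrm{Id}\Big|\leq0.03,\qquad\Big|\frac{\mathcal A_n}{n^2\Omega^2}-\mathrm{Id}\Big|\leq\frac{5K}{2|\Omega|}\leq0.05,\qquad\Omega\,\partial_\Omega\mathcal A_n\geq n^2\Omega^2 .
\end{equation}

\section{Spectral study}\label{sec4}

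\subsection{Reduction to a positive compact operator}
For $n\geq1$, let $\mathbb S_n$ and $\mathbb D_n$ be the spaces of real axisymmetric functions $\eta$ and $p$ such that $\eta e^{in\theta}\in H^1(S)$ and $P=pe^{in\theta}\in H^1(D)$. Introduce the quadratic forms
\begin{gather*}
j_n(\eta)=\int_S|\nabla_S\eta|^2+\Big(\frac{n^2}{r^2}+q\Big)\eta^2,\qquad e_n(p)=\int_D|\nabla p|^2+\frac{n^2}{r^2}p^2,\\
b_n(p)=\int_D\mathcal A_n^{-1}\nabla P\cdot\nabla\overline P .
\end{gather*}
In the frame $(e_r,ie_\theta,e_3)$ the matrices $iJ$ and $Q$ are real, and $e^{-in\theta}\nabla P$ has the real coordinates $(\partial_rp,np/r,\partial_3p)$. The integrand of $b_n$ is thus a real quadratic form in these three quantities. In particular
\begin{equation}\label{abs}
b_n(|p|)=b_n(p),\qquad j_n(|\eta|)=j_n(\eta).
\end{equation}

Let $N_n\eta$ be the trace on $S$ of the unique minimizer $p\in\mathbb D_n$ of $b_n(p)-2\int_S\eta p$. Equivalently, $P$ is the unique solution of mode $n$ of
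\begin{equation}\label{neu}
\Div(\mathcal A_n^{-1}\nabla P)=0\ \text{ in }D,\qquad\mathcal A_n^{-1}\nabla P\cdot\nu=\eta e^{in\theta}\mathbf 1_S\ \text{ on }\partial D.
\end{equation}
By \eqref{abs} and uniqueness of the minimizer, $\eta\geq0$ implies $N_n\eta\geq0$.

Suppose that $j_n$ is coercive on $\mathbb S_n$. The relation $j_n(\mathcal T_n\eta,\varphi)=\int_S\varphi N_n\eta$ then defines a compact self-adjoint operator $\mathcal T_n$ on $(\mathbb S_n,j_n)$. Its largest eigenvalue is
\begin{equation}\label{mu}
\mu_n(\Omega)=\sup_{\eta\neq0}\frac{\int_S\eta N_n\eta}{j_n(\eta)}=\sup_{\eta,p\neq0}\frac{(\int_S\eta p)^2}{j_n(\eta)\,b_n(p)}.
\end{equation}
Let $\kappa_n$ be the last supremum with $e_n$ in place of $b_n$. It does not depend on $\Omega$, and \eqref{ell} gives
\begin{equation}\label{comp}
\Big|\frac{\mu_n(\Omega)}{n^2\Omega^2\kappa_n}-1\Big|\leq\frac{5K}{2|\Omega|}\leq0.05 .
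\end{equation}

\subsection{Distribution of the largest eigenvalues}

\begin{defi}
An integer $m\geq2$ is \emph{admissible} if $j_{km}$ is coercive for every $k\geq1$ and
\[
(100K)^2m^2\kappa_m\leq1,\qquad k^2\kappa_{km}\leq\tfrac34\kappa_m\quad\text{for all }k\geq2.
\]
\end{defi}

\begin{lem}\label{asym}
Let $R=\max_Sr$. Then $j_n$ is coercive for large $n$, and $n^3\kappa_n\to R^3$. Consequently every large $m$ is admissible.
\end{lem}

\begin{proof}
Coercivity for large $n$ is clear, and $j_n(\eta)\geq(n^2R^{-2}-C)\int_S\eta^2$. Choose a smooth field $Y$ with $|Y|\leq1$, equal to $\nu$ on $S$ and to zero near $\Gamma$. Since $r\leq R$ in $D$,
\[
\int_Sp^2=\int_D\Div(p^2Y)\leq2\|p\|_0\|\nabla p\|_0+C\|p\|_0^2\leq\Big(\frac Rn+\frac{CR^2}{n^2}\Big)e_n(p).
\]
By the Cauchy--Schwarz inequality, $\limsup n^3\kappa_n\leq R^3$.

For the lower bound take $\eta=p=r^n$, and put $\sigma_n=\int_Sr^{2n-2}$. The probability measures $\sigma_n^{-1}r^{2n-2}dS$ concentrate on $\{r=R\}$, where $\nabla_Sr=0$. Hence $\int_S\eta p\sim R^2\sigma_n$ and $j_n(\eta)\sim n^2\sigma_n$. The function $P=(a_1+ia_2)^n$ is harmonic. Green's formula in the whole region enclosed by $S$ therefore gives $e_n(p)\leq nR\sigma_n$. Thus $\liminf n^3\kappa_n\geq R^3$.

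Finally, $m^2\kappa_m\to0$, and $k^2\kappa_{km}/\kappa_m=(1+o(1))/k$ uniformly in $k$ as $m\to\infty$.
\end{proof}

\begin{pro}\label{eig}
Let $m$ be admissible and fix a sign. There is a unique $\Omega_m$ of this sign with $|\Omega_m|>50K$ and $\mu_m(\Omega_m)=1$. Moreover:
\begin{enumerate}
\item $\mu_{km}(\Omega_m)<1$ for all $k\geq2$;
\item at $\Omega=\Omega_m$, the eigenvalue $1$ of $\mathcal T_m$ is simple. It has an eigenfunction $\eta_m$ which is even in $x_3$ and positive off the axis, and $\eta_me^{im\theta}\in C^\infty(S)$;
\item $|\Omega_m|\sim(m/R^3)^{1/2}$ as $m\to\infty$.
\end{enumerate}
\end{pro}

\begin{proof}
By \eqref{mu} and the last bound in \eqref{ell}, $\mu_m$ is continuous and strictly increasing in $|\Omega|$ on each half line. By \eqref{comp}, it is at most $1.05/4$ at $|\Omega|=50K$ and it tends to infinity with $|\Omega|$. This gives $\Omega_m$. The same estimate yields $\mu_{km}(\Omega_m)\leq\frac34\cdot\frac{1.05}{0.95}<1$ for $k\geq2$. Together with Lemma \ref{asym} it also yields (3).

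To prove (2), let $\mathcal T_m\eta=\eta\neq0$. This means that $\mathcal J(\eta e^{im\theta})=P$ on $S$, with $P$ as in \eqref{neu}. If $\eta e^{im\theta}\in H^{l-1/2}(S)$ for an integer $l\geq1$, then $P\in H^{l+1}(D)$ by Proposition \ref{E}, and so $\eta e^{im\theta}\in H^{l+5/2}(S)$. Thus $\eta e^{im\theta}$ is smooth.

By \eqref{abs}, $y=|\eta|$ also attains the supremum in \eqref{mu}, so it is an eigenfunction too. Off the axis it is smooth and satisfies
\[
-\Delta_Sy+(m^2r^{-2}+q)y=N_my\geq0.
\]
The part of $S$ off the axis is connected, so $y>0$ there by the strong maximum principle. Every eigenfunction therefore has a strict sign. No two of them can be orthogonal in $L^2(S)$, so the eigenvalue is simple. The positive eigenfunction is even by {\bf(H3)}.
\end{proof}

\subsection{Fredholm structure}
We first solve the interior problem. Let $\mathcal Y'$ be the space of real triples $(G,h,f)\in H^{s-1}(D)^3\times E^{s-1}(D)\times E^{s-1/2}(\partial D)$ such that $G$ satisfies \eqref{G} and $h,f$ are symmetric with zero average.

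\begin{lem}\label{divcurl}
Let $|\Omega|\geq50K$.
\begin{enumerate}
\item For every $n\neq0$ and every $\psi\in H^s(D;\mathbb C^3)$, not necessarily of mode $n$,
\[
\|\psi\|_s\leq C\big(|n|^{-1}\|\curl M_n\psi\|_{s-1}+\|\Div\psi\|_{s-1}+\|\psi\cdot\nu\|_{s-1/2}+\|\psi\|_0\big),
\]
with $C$ independent of $n$.
\item The map $\mathcal K\xi=(\curl M\xi,\Div\xi,\xi\cdot\nu)$ is an isomorphism from $\mathcal X$ onto $\mathcal Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrices $\mathcal C_n=-in\Omega M_n^{-1}$ and their inverses are bounded in every $C^l(\overline D)$, uniformly in $n$. By \eqref{ell}, their Hermitian parts exceed $1/2$. Proposition \ref{E}-(2) thus applies to them with uniform constants.

(1) Use the Helmholtz decomposition $\mathcal C_n^{-1}\psi=w+\nabla\phi$, where $\Div w=0$, $w\cdot\nu=0$ and $\|w\|_0\leq2\|\psi\|_0$. Proposition \ref{E}-(1) bounds $\|w\|_s$ by the right-hand side of the claim. Since $\mathcal C_n\nabla\phi=\psi-\mathcal C_nw$, Proposition \ref{E}-(2) then bounds $\|\nabla\phi\|_s$.

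(2) The operator is compatible with complex conjugation and with the actions of $\mathbb G_m$. It therefore suffices to prove bijectivity for complex fields of zero average, without symmetry.

If $\mathcal K\xi=0$, then \eqref{cartan} shows that $M_n\xi_n$ is a gradient for each $n\neq0$. Hence $\xi_n=\mathcal C_n\nabla\phi_n$, where $\phi_n$ solves a homogeneous Neumann problem, and so $\xi=0$.

Now let $(G,h,f)$ be given. As $\av G=0$, the flux of $G$ through each component of $\partial D$ vanishes. Thus $G=\curl w$ with $w\in H^s$, and we may replace $w$ by $\Pi w$. The field $\sum_nM_n^{-1}w_n$ lies in $E^s$, and subtracting its image reduces us to $G=0$. In that case solve
\[
\Div(\mathcal C_n\nabla\phi_n)=h_n,\qquad\mathcal C_n\nabla\phi_n\cdot\nu=f_n,\qquad\int_D\phi_n=0.
\]
The data are compatible because $n\neq0$, and $\phi_n$ has mode $n$ by uniqueness. Summing the squared estimates with weight $n^2$ shows that $\xi=\sum_n\mathcal C_n\nabla\phi_n$ belongs to $E^s$. It satisfies $\mathcal K\xi=(0,h,f)$.
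\end{proof}

\begin{pro}\label{fred}
Let $m$ be admissible and $\Omega=\Omega_m$. Then $\mathcal L_{\Omega_m}:\mathcal X\to\mathcal Y_\circ$ is Fredholm of index zero. Its kernel is spanned by
\[
\xi_\star=\mathcal K^{-1}(0,0,\eta_\star\mathbf 1_S),\qquad\eta_\star=\eta_m\cos(m\theta).
\]
\end{pro}

\begin{proof}
Replace the third component of $\mathcal L_{\Omega_m}\xi$ by $(1-\Delta_S)\eta$. The resulting operator is an isomorphism by Lemma \ref{divcurl}. The difference $(q-1)\eta-P[\xi]$ is bounded from $\mathcal X$ to $H^{s-1/2}(S)$, and this space embeds compactly in $E^{s-5/2}(S)$. This proves the first claim.

Suppose that the first, second and fourth components of $\mathcal L_{\Omega_m}\xi$ vanish. By \eqref{press}, $\xi_n=\mathcal A_n^{-1}\nabla P[\xi]_n$. So $P[\xi]_n$ solves \eqref{neu} with boundary datum $\xi_n\cdot\nu$. The third component therefore vanishes if and only if, for each $n=km$ with $k\geq1$, the real and imaginary parts of $e^{-in\theta}\xi_n\cdot\nu|_S$ are fixed by $\mathcal T_n$. By Proposition \ref{eig} and evenness in $\theta$, this means that $\xi\cdot\nu|_S\in\R\eta_\star$. Lemma \ref{divcurl}-(2) concludes the proof.
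\end{proof}

\subsection{Transversality}

\begin{pro}\label{trans}
For admissible $m$, $\partial_\Omega\mathcal L_{\Omega_m}\xi_\star$ is not in the range of $\mathcal L_{\Omega_m}$.
\end{pro}

\begin{proof}
Consider the linear form
\[
\ell_\Omega(G,h,f,f_\Gamma)=\int_S\eta_\star f+\int_D\lambda\,\xi_\star\cdot(G\times Ja).
\]
The field $\xi_\star$ is solenoidal and tangent to $\Gamma$, so $\int_S\eta_\star P[\xi]=\int_D\xi_\star\cdot\nabla P[\xi]$. By \eqref{press}, for all $\Omega$ and all $\xi\in\mathcal X$,
\begin{equation}\label{form}
\ell_\Omega(\mathcal L_\Omega\xi)=\int_S\eta_\star\mathcal J\eta-\int_D\xi_\star\cdot\mathcal A_\Omega\xi.
\end{equation}
Take $\xi=\xi_\star$ and differentiate at $\Omega_m$. Since $\mathcal L_{\Omega_m}\xi_\star=0$, the last bound in \eqref{ell} gives
\[
\ell_{\Omega_m}(\partial_\Omega\mathcal L_{\Omega_m}\xi_\star)=-\int_D\xi_\star\cdot\partial_\Omega\mathcal A_{\Omega_m}\xi_\star\neq0.
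\]
Suppose now that $\mathcal L_{\Omega_m}\xi=\partial_\Omega\mathcal L_{\Omega_m}\xi_\star$. Then $\Div\xi=0$ and $\eta|_\Gamma=0$. At $\Omega_m$ we have $\mathcal J\eta_\star=P[\xi_\star]$ and $\mathcal A_{\Omega_m}\xi_\star=\nabla P[\xi_\star]$. By the symmetry of $\mathcal J$ and $\mathcal A_{\Omega_m}$, the right-hand side of \eqref{form} equals
\[
\int_S\eta\,P[\xi_\star]-\int_D\xi\cdot\nabla P[\xi_\star]=0.
\]
This is a contradiction.
\end{proof}

\section{Nonlinear action}\label{sec5}

\subsection{Regularity of the functional}

\begin{pro}\label{smoothF}
With $\xi$ as in \eqref{gauge}, $\mathcal F$ is a $C^\infty$ map from a neighborhood of $(\Omega_m,0,0)$ in $\R\times\mathcal X\times\mathcal X_{\rm ax}$ to $\mathcal Y$.
\end{pro}

\begin{proof}
When $t$ exceeds half the dimension, products and left composition with smooth functions are smooth operations on $H^t$. The same holds on $E^t$, by the Leibniz and chain rules for $\partial_\theta$.

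Now $X\in E^s$ and $\partial_\theta X,L\xi\in H^s$. So $I_1,I_2,\rho,\varpi,U,F$ and $B$ depend smoothly on the unknowns, with values in $H^s(D)$. It follows that
\[
\curl A=\sum_{k=1}^3\nabla U_k\times\nabla X_k\in H^{s-1}(D),\qquad\det DX\in E^{s-1}(D)
\]
and $B|_S\in H^{s-1/2}(S)\subset E^{s-5/2}(S)$ are smooth as well. The trace of $X$ lies in $E^{s-1/2}(\partial D)$, and $H_X$ is a smooth function of its first two tangential derivatives. This handles $H_X$, $V(X)$ and $d(X)$.

Finally, $X\circ g=gX$ implies that $\partial_\theta X$, $L\xi$, $U$ and $A$ all satisfy $w\circ g=\chi(g)gw$. Hence the scalars in \eqref{F} are symmetric and $\Pi\curl A$ satisfies \eqref{G}.
\end{proof}

\subsection{Smoothness of the solutions}
The averages make $\mathcal F$ nonlocal. We restore locality by treating the rotation angle as a separate variable, and then use the parameter trick of Angenent \cite{Ang}.

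\begin{pro}\label{reg}
For every zero of $\mathcal F$ close enough to $(\Omega_m,0,0)$, the field $\xi$ belongs to $C^\infty(\overline D)$.
\end{pro}

\begin{proof}
\emph{Step 1: a local system.} Let $H^1_\tau$ and $L^2_\tau$ denote the usual spaces of $2\pi/m$-periodic functions of a variable $\tau$, and let $\mathbb H^t=H^t(D;(H^1_\tau)^3)$. Lift $\xi$ to
\[
\xi^\sharp(a)(\tau)=\mathcal R_{-\tau}\xi(\mathcal R_\tau a)=\sum_n\xi_n(a)e^{in\tau}.
\]
Then $\|\xi^\sharp\|_{\mathbb H^s}$ is comparable to $\|\xi\|_{E^s}$, and $\partial_\tau\xi^\sharp=L\xi^\sharp$.

For an arbitrary small $\psi\in\mathbb H^s$ put $y=a+\psi$. In \eqref{F}, replace $X$, $L\xi$, $\partial_\theta X$ by $y$, $\partial_\tau\psi$, $Jy+\partial_\tau\psi$, and read $\av\cdot$ as the mean in $\tau$. In the term $B$ only, use $L\psi$ instead of $\partial_\tau\psi$. Recall that $H^1_\tau$ is an algebra acting on $L^2_\tau$. The first two components therefore become a smooth function $\mathcal G(a,\psi(a),D\psi(a))$ with values in $(L^2_\tau)^3\times H^1_\tau$. Likewise $B$ becomes a smooth $H^1_\tau$-valued function of $(a,\psi(a),\partial_\theta\psi(a))$.

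Append the two components $\Delta\av\psi$ and $\nu\times\av\psi|_{\partial D}$. We obtain a system $\mathcal N$ of differential operators in $a$. It is smooth from a neighborhood of zero in $\mathbb H^s$ to
\begin{align*}
\mathbb W={}&H^{s-1}\big(D;(L^2_\tau)^3\times H^1_\tau\big)\times H^{s-5/2}(S;H^1_\tau)\times H^{s-1/2}(\Gamma;H^1_\tau)\\
&\times H^{s-2}(D)^3\times H^{s-1/2}(\partial D)^3.
\end{align*}
By rotation invariance and \eqref{gauge}, $\mathcal N(\xi^\sharp)=0$.

At the trivial solution, $\mathcal N'$ acts separately on the Fourier coefficients $\psi_n$ in $\tau$. For $n\neq0$, the computation in Proposition \ref{lin} gives the components $\curl M_n\psi_n$, $\Div\psi_n$ and $\psi_n\cdot\nu|_\Gamma$. On $S$ it gives $-\Delta_S(\psi_n\cdot\nu)$ plus a first order tangential operator independent of $n$. Apply the elliptic estimate for $\Delta_S$ and Lemma \ref{divcurl}-(1) when $n\neq0$. When $n=0$, use the estimates for $\Delta_S$ and for the Dirichlet problem. Summing the squares with weight $1+n^2$, we get
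\begin{equation}\label{apriori}
\|\psi\|_{\mathbb H^s}\leq C\big(\|\mathcal N'\psi\|_{\mathbb W}+\|\psi\|_{\mathbb H^{s-1}}\big).
\end{equation}
By continuity, this also holds for the derivative at $\xi^\sharp$ if the zero of $\mathcal F$ is close enough to the trivial one.

\emph{Step 2: tangential derivatives.} Let $Y_1,\dots,Y_N$ be smooth fields on $\overline D$ tangent to $\partial D$. For $\sigma\in\R^N$, let $\Phi_\sigma$ be the composition of their flows at the times $\sigma_1,\dots,\sigma_N$. Put
\[
\psi_\sigma=\xi^\sharp\circ\Phi_\sigma,\qquad\mathcal N_\sigma(\psi)=\mathcal N(\psi\circ\Phi_\sigma^{-1})\circ\Phi_\sigma .
\]
By the chain rule, $\mathcal N_\sigma$ is a differential operator whose coefficients are smooth in $(\sigma,a)$. So $(\sigma,\psi)\mapsto(\sigma,\mathcal N_\sigma(\psi),\psi)$ is a smooth map from an open subset of $\R^N\times\mathbb H^s$ to $\R^N\times\mathbb W\times\mathbb H^{s-1}$. By \eqref{apriori}, its derivative at $(0,\xi^\sharp)$ is bounded below. As the spaces are Hilbert spaces, the map has a smooth local left inverse.

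The map $\sigma\mapsto\psi_\sigma$ is continuous in $\mathbb H^s$, and $\mathcal N_\sigma(\psi_\sigma)=0$. For small $\sigma$ we thus have $\psi_\sigma=\Theta(\sigma,\psi_\sigma)$, where $\Theta$ is smooth from an open subset of $\R^N\times\mathbb H^{s-1}$ to $\mathbb H^s$. If $\sigma\mapsto\psi_\sigma$ is $C^l$ in $\mathbb H^s$, then it is $C^{l+1}$ in $\mathbb H^{s-1}$ by the chain rule, and hence $C^{l+1}$ in $\mathbb H^s$. It is therefore smooth, and
\begin{equation}\label{conormal}
Y_1\cdots Y_N\,\xi^\sharp\in\mathbb H^t\quad\text{for all $N$ and all tangent fields }Y_j
\end{equation}
holds with $t=s$. In particular $\xi^\sharp$ is smooth in $D$ and has a smooth trace. The harmonic field $\av{\xi^\sharp}$ is then smooth on $\overline D$.

\emph{Step 3: normal derivatives.} Near a boundary point, extend $\nu$ to a unit field and complete it to a frame with tangent fields $Y_1,Y_2$. At the trivial solution, the derivative of $\mathcal G$ with respect to the variable $z=\Pi\partial_\nu\psi$ is
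\[
z\longmapsto\sum_{n\neq0}(\nu\times M_nz_n,\ \nu\cdot z_n)\,e^{in\tau}.
\]
By \eqref{ell} it is bounded below, from the zero mean part of $(H^1_\tau)^3$ to $(L^2_\tau)^3\times H^1_\tau$. This remains true along $\xi^\sharp$, which is small in $C^1$. Taking a local left inverse again, we can write $\partial_\nu\xi^\sharp$ as a smooth function of
\[
\big(a,\ \xi^\sharp,\ Y_1\xi^\sharp,\ Y_2\xi^\sharp,\ \partial_\nu\av{\xi^\sharp}\big).
\]
If \eqref{conormal} holds for some $t\geq s$, it then holds locally for $\partial_\nu\xi^\sharp$ too. Hence \eqref{conormal} holds for $t+1$. By induction $\xi^\sharp$ is smooth on $\overline D$, and evaluating at $\tau=0$ ends the proof.
\end{proof}

\section{Main result and examples}\label{sec6}

\subsection{Main result}

\begin{theo}\label{main}
Assume {\bf(H)} and let $m$ be admissible, as is the case for all large $m$. Let $\Omega_m$ be either of the two values given by Proposition \ref{eig}. There is a smooth curve $(\Omega,\xi,\beta,c)(\varepsilon)$, $|\varepsilon|<\varepsilon_0$, of zeros of $\mathcal F$ through $(\Omega_m,0,1,c_0)$, with $\xi=\varepsilon\xi_\star+O(\varepsilon^2)$ in $E^s$. For $\varepsilon\neq0$ it defines a rotating wave of \eqref{euler} with the following properties.
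\begin{enumerate}
\item The free surface is $C^\infty$, and $u$ and $p$ are $C^\infty$ up to the boundary.
\item The surface $S_0$ is $\mathbb G_m$-invariant. It is the normal graph over $S$ of a function $\varepsilon\eta_m\cos(m\theta)+O(\varepsilon^2)$, and $t\mapsto S_t$ has least period $2\pi/(m|\Omega|)$.
\item We have $(\curl u)\circ X=\curl u_0+O(\varepsilon)$ uniformly, and $u$ is not the velocity of a rigid motion.
\item In the frame of the wave, every particle path is closed.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\mathcal Z$ be a closed complement of $\ker\mathcal M$ in $\mathcal X_{\rm ax}$. By Proposition \ref{lin}, $\mathcal M:\mathcal Z\to\mathcal Y_{\rm ax}$ is an isomorphism, and it does not depend on $\Omega$. Restrict $\mathcal F$ to $\R\times\mathcal X\times\mathcal Z$. Propositions \ref{lin}, \ref{fred}, \ref{trans} and \ref{smoothF} verify the hypotheses of Theorem \ref{CR}, which provides the curve. Lemma \ref{solves} and Proposition \ref{reg} give the wave and (1).

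The expansion in (2) follows from $\xi_\star\cdot\nu=\eta_m\cos(m\theta)$. The $m$-th mode of the height function is nonzero for small $\varepsilon\neq0$. So the only rotations $\mathcal R_\theta$ preserving $S_0$ are those with $\theta\in\frac{2\pi}m\mathbb Z$.

Since $U=u_0+O(\varepsilon)$ and $X=\mathrm{Id}+O(\varepsilon)$ in $C^1$, the estimate in (3) holds. If $u$ were a rigid velocity, the relation $u\circ g=\chi(g)gu$ would force it to be a constant multiple of $Jx$. Then $v$ would be such a multiple too, and a nonzero one because $\varpi\neq\Omega$. As $v$ is tangent to $S_0$, this contradicts (2). Finally, the relative trajectories are the images under $X$ of horizontal circles, or fixed points on the axis.
\end{proof}

\subsection{Drops and oceans}

\begin{pro}\label{drops}
After a vertical translation, every drop satisfying \eqref{equil}, {\bf(H1)} and {\bf(H2)} also satisfies {\bf(H3)} and {\bf(H4)}.
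\end{pro}

\begin{proof}
The meridian of $S$ is either an arc ending on the axis or a closed curve in $\{r>0\}$. Parametrize it by arc length as $(r(t),z(t))$, with $(\nu_r,\nu_3)=(z',-r')$, $r(0)=R$ and $z(0)=0$. The identity $(r\nu_r)'=rr'H$ and \eqref{equil} give the classical first integral $z'=f(r)$, where $\frac d{dr}(rf)=r(c_0+\Psi(r^2))$. The curvature of the meridian is $H-f/r=f'(r)$, so that
\[
r''=-f(r)f'(r).
\]
By uniqueness for this equation, $r$ is even about each of its critical points. These points are nondegenerate, since $r$ is not constant. In particular $r$ is even and $z$ is odd in $t$, which is {\bf(H3)}.

Vertical translations preserve \eqref{equil}, so $\mathcal J\nu_3=0$. Let $\varphi\neq0$ be an even axisymmetric solution of $\mathcal J\varphi=0$. Then $\varphi'(0)=0$ and $\varphi(0)\neq0$. The Wronskian
\[
\mathtt w=r(\nu_3\varphi'-\nu_3'\varphi)=R\,r''(0)\varphi(0)
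\]
is therefore a nonzero constant. This is impossible if the meridian reaches the axis, so {\bf(H4)} holds in that case.

Suppose that the meridian is closed, and let $t_1$ be the first positive critical point of $r$. Then $r$ and $z'$ have period $2t_1$, and so does the bounded function $z$. Thus $[-t_1,t_1]$ covers the meridian once, and $\nu_3>0$ on $(0,t_1)$. Put $r_1=r(t_1)$ and
\[
\Phi(r)=\int_{r_1}^r\sigma\big(b-\Psi(\sigma^2)\big)\,d\sigma,
\]
with the constant $b$ chosen so that $\Phi(R)=0$. By {\bf(H2)}, $\Psi$ is strictly increasing on $[r_1^2,R^2]$, and hence $\Phi>0$ on $(r_1,R)$. At $t=0$ and $t=t_1$, the function $\Phi(r(t))$ vanishes to second order while $\nu_3$ has simple zeros. We may therefore integrate by parts:
\[
\frac1{4\pi}\int_S\big(b-\Psi(r^2)\big)\varphi=-\int_0^{t_1}\frac{\varphi}{\nu_3}\,\frac{d}{dt}\Phi(r)\,dt=\mathtt w\int_0^{t_1}\frac{\Phi(r)}{r\nu_3^2}\,dt\neq0.
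\]
So $\varphi$ is not orthogonal to both $1$ and $\Psi(r^2)$, which proves {\bf(H4)}.
\end{proof}

\begin{pro}\label{slow}
Let $W=\delta W_1$, where $W_1$ is smooth and nowhere zero. Consider either a drop, or an ocean for which $V=-\mathtt g/|x|$ with $\mathtt g>2$ and $\Gamma$ is a centered sphere of radius less than one. For small $\delta\neq0$ there is a steady state satisfying {\bf(H)}, whose free surface tends to the unit sphere as $\delta\to0$. For the drop, once $\delta$ is small, every $m\geq2$ is admissible.
\end{pro}

\begin{proof}
Set $\mathtt g=0$ for the drop, and take $c_0=2-\mathtt g$. At $\delta=0$ the unit sphere solves \eqref{equil}. On even axisymmetric functions, $\mathcal J$ has the nonzero eigenvalues $l(l+1)-2+\mathtt g$, $l\in\{0,2,4,\dots\}$. The implicit function theorem for radial graphs in $C^{2,\alpha}$ gives the steady state. It is smooth by elliptic regularity. The operator $\mathcal J$ remains invertible on this class, so {\bf(H)} holds.

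Consider now the unit ball with $\mathtt g=\delta=0$. A function of mode $n$ contains only spherical harmonics of degree $l\geq n$. On these, $\mathcal J=(l-1)(l+2)$ and the Neumann-to-Dirichlet map of the Laplacian equals $1/l$. Hence, for $n\geq2$,
\[
j_n(\eta)\geq\frac23\int_S|\nabla_S(\eta e^{in\theta})|^2\geq4\int_S\eta^2,\qquad\kappa_n=\frac1{n(n-1)(n+2)}.
\]
For $m,k\geq2$ this gives $m^2\kappa_m\leq\frac12$ and
\[
\frac{k^2\kappa_{km}}{\kappa_m}=\frac{k(m-1)(m+2)}{(km-1)(km+2)}\leq\frac{m+2}{km+2}\leq\frac23 .
\]
For small $\delta$, the domain $D$ is the image of the ball under an axisymmetric diffeomorphism which preserves $\theta$ and tends to the identity in $C^1$. Also $q\to-2$ uniformly. So $j_n$ and $e_n$ change by factors $1+o(1)$, uniformly in $n\geq2$. The same holds for $\int_S\eta p$ when $\eta,p\geq0$, and such pairs suffice to compute $\kappa_n$. Thus $\kappa_n$ changes by a uniform factor $1+o(1)$. Since $K=O(\delta)$, all $m\geq2$ are admissible.
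\end{proof}

\appendix

\section{Elliptic estimates}
For the first statement below see \cite{ABDG}. The second combines the Lax--Milgram lemma with the regularity theory in \cite[Chapter 4]{McL}.

\begin{pro}\label{E}
Let $D\subset\R^3$ be smooth, bounded and connected, and let $l\geq1$ be an integer.
\begin{enumerate}
\item A solenoidal field in $H^{l-1}(D)$ with zero flux through each component of $\partial D$ is the curl of a field in $H^l(D)$. If $w\in L^2(D)$, $\Div w=0$ and $w\cdot\nu=0$, then $\|w\|_l\leq C(\|\curl w\|_{l-1}+\|w\|_0)$.
\item Let $\mathcal C$ be a smooth complex matrix field on $\overline D$ whose Hermitian part is at least $1/2$. Let $h\in H^{l-1}(D)$ and $f\in H^{l-1/2}(\partial D)$ satisfy $\int_Dh=\int_{\partial D}f$. Then the problem $\Div(\mathcal C\nabla\phi)=h$, $\mathcal C\nabla\phi\cdot\nu=f$ has a solution, unique up to a constant, and
\[
\|\nabla\phi\|_l\leq C\big(\|h\|_{l-1}+\|f\|_{l-1/2}\big).
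\]
The constant depends only on $D$, $l$ and a bound for $\|\mathcal C\|_{C^{l+1}}$.
\end{enumerate}
\end{pro}

\section{Bifurcation theory}
We use the theorem of Crandall and Rabinowitz \cite{CR} in its smooth form \cite{Kie}.

\begin{theo}\label{CR}
Let $X$ and $Y$ be Banach spaces. Let $F$ be a $C^\infty$ map from a neighborhood of $(\Omega_0,0)\in\R\times X$ to $Y$, with $F(\Omega,0)=0$. Assume that $\partial_xF(\Omega_0,0)$ is Fredholm of index zero, that its kernel is spanned by $x_\star\neq0$, and that $\partial_\Omega\partial_xF(\Omega_0,0)x_\star$ is not in its range. Then $F$ has a smooth curve of zeros $(\Omega(\varepsilon),x(\varepsilon))$ with $\Omega(0)=\Omega_0$ and $x(\varepsilon)=\varepsilon x_\star+O(\varepsilon^2)$.
\end{theo}

\begin{thebibliography}{99}

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge, V. Girault, {\it Vector potentials in three-dimensional non-smooth domains.} Math. Methods Appl. Sci. {\bf 21} (1998), 823--864.

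\bibitem{Ang} S. Angenent, {\it Nonlinear analytic semiflows.} Proc. Roy. Soc. Edinburgh Sect. A {\bf 115} (1990), 91--107.

\bibitem{BJL} P. Baldi, V. Julin, D. A. La Manna, {\it Liquid drop with capillarity and rotating traveling waves.} Arch. Ration. Mech. Anal.

\bibitem{BLL0} P. Baldi, D. A. La Manna, G. La Scala, {\it Bifurcation from multiple eigenvalues of rotating traveling waves on a capillary liquid drop.} arXiv:2504.01555.

\bibitem{BLL1} P. Baldi, D. A. La Manna, G. La Scala, {\it A rigidity result for the 3D capillary liquid drop with constant vorticity.} arXiv:2607.00450.

\bibitem{BLL2} P. Baldi, D. A. La Manna, G. La Scala, {\it Rigidity for capillary liquid drops of nearly circular section with constant vorticity.} arXiv:2607.17844.

\bibitem{BS} R. A. Brown, L. E. Scriven, {\it The shape and stability of rotating liquid drops.} Proc. Roy. Soc. London Ser. A {\bf 371} (1980), 331--357.

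\bibitem{Bus} F. H. Busse, {\it Oscillations of a rotating liquid drop.} J. Fluid Mech. {\bf 142} (1984), 1--8.

\bibitem{Cha} S. Chandrasekhar, {\it The stability of a rotating liquid drop.} Proc. Roy. Soc. London Ser. A {\bf 286} (1965), 1--26.

\bibitem{CJ} A. Constantin, R. S. Johnson, {\it An exact, steady, purely azimuthal equatorial flow with a free surface.} J. Phys. Oceanogr. {\bf 46} (2016), 1935--1945.

\bibitem{CS} D. Coutand, S. Shkoller, {\it Well-posedness of the free-surface incompressible Euler equations with or without surface tension.} J. Amer. Math. Soc. {\bf 20} (2007), 829--930.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, {\it Bifurcation from simple eigenvalues.} J. Funct. Anal. {\bf 8} (1971), 321--340.

\bibitem{DEG} T. D. Drivas, T. M. Elgindi, D. Ginsberg, {\it On the existence of fibered three-dimensional perfect fluid equilibria without continuous Euclidean symmetry.} Preprint, 2025.

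\bibitem{FV} U. Frisch, B. Villone, {\it Cauchy's almost forgotten Lagrangian formulation of the Euler equation for 3D incompressible flow.} Eur. Phys. J. H {\bf 39} (2014), 325--351.

\bibitem{GHM1} C. Garc\'ia, T. Hmidi, J. Mateu, {\it Time periodic solutions for 3D quasi-geostrophic model.} Comm. Math. Phys. {\bf 390} (2022), 617--756.

\bibitem{GHM2} C. Garc\'ia, T. Hmidi, J. Mateu, {\it Time periodic doubly connected solutions for the 3D quasi-geostrophic model.} SIAM J. Math. Anal. {\bf 55} (2023).

\bibitem{GLT} J. G\'omez-Serrano, L. Liehr, M. A. Taylor, {\it Counterexamples to Grad's conjecture.} arXiv:2609.24739.

\bibitem{Gul} R. Gulliver, {\it Tori of prescribed mean curvature and the rotating drop.} Ast\'erisque {\bf 118} (1984), 167--179.

\bibitem{HTW} B. Hilder, G. To, E. Wahl\'en, {\it Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows.} arXiv:2607.03282.

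\bibitem{Kie} H. Kielh\"ofer, {\it Bifurcation Theory: An Introduction with Applications to PDEs.} Springer, 2004.

\bibitem{Lan} M. Landreman, {\it Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces.} arXiv:2609.26742.

\bibitem{LaS} G. La Scala, {\it 2D capillary liquid drops with constant vorticity: rotating waves existence and a conditional energetic stability result for rotating circles.} arXiv:2603.05458.

\bibitem{LSW} E. Lokharu, D. S. Seth, E. Wahl\'en, {\it An existence theory for small-amplitude doubly periodic water waves with vorticity.} arXiv:1908.02655.

\bibitem{Lor} D. Lortz, {\it \"Uber die Existenz toroidaler magnetohydrostatischer Gleichgewichte ohne Rotationstransformation.} Z. Angew. Math. Phys. {\bf 21} (1970), 196--211.

\bibitem{McL} W. McLean, {\it Strongly Elliptic Systems and Boundary Integral Equations.} Cambridge University Press, 2000.

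\bibitem{MW} G. Moon, Y. Wu, {\it Global bifurcation of steady surface capillary waves on a 2D droplet.} arXiv:2407.16794.

\bibitem{Ray} Lord Rayleigh, {\it The equilibrium of revolving liquid under capillary force.} Phil. Mag. {\bf 28} (1914), 161--170.

\bibitem{SVW} D. S. Seth, K. Varholm, E. Wahl\'en, {\it Symmetric doubly periodic gravity-capillary waves with small vorticity.} arXiv:2204.13093.

\bibitem{Tori} {\it Three-dimensional steady Euler flows with irrational invariant tori: non-flat walls and water waves.} arXiv:2612.39691.

\bibitem{ZZZ} Y. Zhang, X. Zhang, J. Zhu, {\it Global bifurcation of rotating capillary waves on a two-dimensional drop with vorticity.} arXiv:2612.40410.

\end{thebibliography}
\end{document}
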